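\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

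\begin{document}
\title{A short proof of the $p$-adic purity for log convergent cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}ABSTRACT\end{center}
\noindent
For a smooth scheme with a relative simple normal crossing divisor, Nakkajima and Shiho determined the higher direct images of the isostructure sheaf under the morphism of convergent topoi which forgets the log structure. We give a short direct proof of this $p$-adic purity. It rests on the sheaf of liftings of the local equations of the divisor, and on the kernel and the cokernel of $z\,d/dz$ on an open disc. It uses no embedding, exactification, simplicial scheme or filtered complex. The same calculation also gives their two comparison theorems.

\begin{center}{\bf Contents}\end{center}
\noindent
\S1. Introduction\\
\S2. Log convergent topoi and tubes\\
\S3. Log de Rham complexes of open polydiscs\\
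\S4. Sheaves of liftings\\
\S5. $p$-adic purity\\
\S6. Comparison theorems\\
References

\section{Introduction}
This paper is a complement to the work \cite{NS2} of Nakkajima and Shiho. We begin with their setting and their results.

Fix a complete discrete valuation ring $\cV$ with perfect residue field of characteristic $p>0$ and fraction field $K$ of characteristic $0$, and a nonunit $\pi\ne0$ of $\cV$. Let $S$ be a $p$-adic formal scheme, flat and topologically of finite type over $\cV$, and let $S_1$ be its reduction modulo $\pi$. Let $X$ be a smooth $S_1$-scheme of finite type with transversal relative SNCD's $D$ and $Z$ (possibly $Z=\emptyset$). Write $M$ and $N$ for the log structures of $D\cup Z$ and of $Z$, and set $X_M:=(X,M)$, $X_N:=(X,N)$. Zariski locally there are \'etale coordinates $x_1,\dots,x_d$ with
\begin{gather*}
D=\{x_1\cdots x_r=0\},\qquad Z=\{x_{r+1}\cdots x_s=0\},\\
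N=\cO_X^*x_{r+1}^{\bN}\cdots x_s^{\bN},\qquad M=Nx_1^{\bN}\cdots x_r^{\bN}.
\end{gather*}
We call $(x_1,\dots,x_r)$ a {\it system of equations} of $D$. For $I\subset\{1,\dots,r\}$, let $D_I$ be the subscheme $\{x_i=0\ (i\in I)\}$ with the pull-back of $N$. The log schemes $\coprod_{|I|=k}D_I$ glue to a log scheme $D^{(k)}$ with a morphism $a^{(k)}\colon D^{(k)}\to X_N$. The constant sheaves $\bigwedge^k\bZ^I$ on the $D_I$ glue to the orientation sheaf $\varpi^{(k)}$. Let $\eps\colon X_M\to X_N$ be the natural morphism.

In \cite{NS1} the sheaves $R^k\eps_{{\rm crys}*}\cO$ are calculated after restriction to the restricted crystalline site. On the whole crystalline site the expected formula is false \cite[(2.7.11)]{NS1}. The main theorem of \cite{NS2} says that on the convergent site no restriction is needed.

\begin{theo}[{\bf $p$-adic purity}, {\cite[(1.1), (8.8)]{NS2}}]\label{main}
For every $k\in\bN$ there is a canonical isomorphism of $\cK_{X_N/S}$-modules
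\begin{equation*}
\Res\colon R^k\eps_{\conv*}(\cK_{X_M/S})\iso a^{(k)}_{\conv*}(\cK_{D^{(k)}/S}\otimes_{\bZ}\varpi^{(k)}).\tag{1.1.1}
\end{equation*}
\end{theo}

The proof in \cite{NS2} is built up over \S\S2--8 of that paper. It embeds a \v Cech diagram of $X_M$ in log smooth formal schemes, exactifies the embedding, and linearizes the log de Rham complex together with its weight filtration. Exactness properties of the linearization, its compatibility with closed immersions, and cohomological descent then give the graded pieces of a filtered complex $(C_{\conv},P)$. The purity is read off from its spectral sequence. The sequel \cite{N} treats simple normal crossing log schemes along the same lines. We know of no other proof.

We calculate the two sides of (1.1.1) directly. Suppose for simplicity that $D$ has one equation $x$. Let $\Lambda$ be the sheaf of liftings of $x$ to the log structures of the enlargements of $X_M$. Let $E$ be a sufficiently small enlargement of $X_M$, let $T$ be an affine enlargement of $X_N$, and let $t\in\cO(T)$ lift the function $x$. By their definitions, three sheaves are represented by tubes:
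\begin{center}
\begin{tabular}{|l|l|}\hline
sheaf & tube\\ \hline
$h_E\times\Lambda$ & the disc $|z-1|<1$ over $E_K$\\ \hline
$\eps^*h_T\times\Lambda$ & the disc $|z-t|<1$ over $T_K$\\ \hline
$a^{(1)*}h_T$ & the locus $|t|<1$ in $T_K$\\ \hline
\end{tabular}
\end{center}
On the first disc $z\,d/dz$ is surjective, so the functions on $\Lambda$ give a two-term resolution of $\cK_{X_M/S}$. Hence $R\eps_{\conv*}\cK_{X_M/S}$ is calculated by $z\,d/dz$ on the second disc. Its kernel consists of the constants. Its cokernel is the ring of functions on $\{z=0\}$, which is the third tube. This is (1.1.1).

The filtered complexes of \cite{NS2} play no role in this argument. Nevertheless the same calculation yields the other two theorems of \cite[\S1]{NS2}. Let $\tau$ be the canonical filtration and $u\colon(X_N/S)_{\conv}\to X_{\zar}$ the projection. The definitions of $(C_{\conv},P)$ and $(C_{\zar},P)$ are recalled in \S6.

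\begin{theo}[{\cite[(1.2)]{NS2}}]\label{comp1}
The filtered complexes $(R\eps_{\conv*}\cK_{X_M/S},\tau)$ and $(C_{\conv},P)$ are canonically isomorphic in the filtered derived category.
\end{theo}

\begin{theo}[{\cite[(1.3)]{NS2}}]\label{comp2}
If $\pi\cO_S$ has a PD-structure, then $Ru_*(C_{\conv},P)$ is canonically isomorphic to $(C_{\zar},P)\otimes_{\bZ}\bQ$.
\end{theo}

Several ideas are borrowed. The calculation of cohomology by tubes is due to Ogus \cite{O1}, \cite{O2} and, in the log case, to Shiho \cite{S1}. Our resolution is a variant of the linearized de Rham complex of \cite{O2}, \cite{S1} and \cite[\S5]{NS2}. The difference is that we linearize along the map $X\to\bA^r$ given by the equations of $D$, which need not be an immersion. This is suggested by the description of such log structures by line bundles with sections (Deligne and Faltings; see \cite{K1}, \cite{Ol}). The torsor of liftings with its derivation is familiar from the construction of the monodromy operator (\cite{K2}, \cite{Bei}). The calculation in \S3 is a $p$-adic form of \cite[(3.1.8)]{De}, and the fact that $z$ is a nonzero divisor is also the key to \cite[(6.7)]{NS2}. From \cite{NS2} we use only definitions.

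The paper is arranged in the following way. In \S2 we recall the log convergent site and calculate the cohomology of a tube. In \S3 we make the calculation on polydiscs. In \S4 we construct the resolution, and in \S5 we prove (\ref{main}). In \S6, which is not needed for (\ref{main}), we prove (\ref{comp1}) and (\ref{comp2}) and check that $\Res$ is the isomorphism constructed in \cite{NS2}.

\medskip\noindent{\bf Notations.}
(1) SNCD stands for simple normal crossing divisor. Log structures are Zariski sheaves, and $\alpha\colon M_Y\to\cO_Y$ is the structural map.

(2) $W_K$ is the rigid generic fiber of a $p$-adic formal scheme $W$, and $A\{z\}$ is the $p$-adic completion of $A[z]$.

(3) For $I=\{i_1<\dots<i_k\}$ we set $\omega_I:=\omega_{i_1}\wedge\dots\wedge\omega_{i_k}$. Likewise $e_I:=e_{i_1}\wedge\dots\wedge e_{i_k}$ is the basis of $\bigwedge^k\bZ^I$.

\medskip\noindent{\bf Conventions.}
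We write $g^*,g_*,\cK$ for $g_{\conv}^*,g_{\conv*},\cK_{Y/S}$. For an object $F$ of a topos, $H^q(F,-)$ is the $q$-th derived functor of $\Gamma(F,-):={\rm Hom}(F,-)$.

\section{Log convergent topoi and tubes}
In this section we recall the definitions in \cite[\S2]{NS2} and prove a standard lemma.

Let $Y$ be a fine log scheme of finite type over $S_1$. By a {\it prewidening} of $Y$ we mean a fine log $p$-adic formal scheme $W$, topologically of finite type over $S$, with an exact closed subscheme $U_W$ and a strict $S$-morphism $U_W\to Y$. The ideal $\cJ_W$ of $U_W$ contains $\pi$. The prewidening is an {\it enlargement} if $W$ is flat over $\cV$ and a power of $\cJ_W$ lies in $\pi\cO_W$. For $g\colon Y'\to Y$, a {\it $g$-morphism} $W'\to W$ is a morphism of log formal schemes over $S$ which induces a morphism $U_{W'}\to U_W$ over $g$. For $g={\rm id}$ we simply speak of a morphism.

The enlargements with their Zariski coverings form a site, whose topos is $(Y/S)_{\conv}$. The isostructure sheaf is given by $\cK(E)=\cO(E)\otimes\bQ$. A prewidening $W$ defines the sheaf $h_W$ of morphisms $E\to W$. The morphism of topoi induced by $g$ is characterized by
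\[
(g^*h_T)(E)=\{g\text{-morphisms }E\to T\}
\]
for enlargements $T$ of $Y$ and $E$ of $Y'$. The sheaf $R^kg_*\cF$ is associated to the presheaf $T\mapsto H^k(g^*h_T,\cF)$.

A rigid space is {\it quasi-Stein} if it is admissibly covered by an increasing sequence of affinoids whose restriction maps have dense images. Products and closed subspaces of quasi-Stein spaces are quasi-Stein. We use Kiehl's Theorem B \cite[Satz 2.4]{Ki}: {\it a coherent sheaf on a quasi-Stein space has no higher cohomology.}

\begin{lemm}[cf.~\cite{O2}, \cite{S1}]\label{tube}
Let $W=\Spf R$ be an affine prewidening of $Y$, and let $\tube W\subset W_K$ be the open subspace where $|f|<1$ for all $f\in\Gamma(W,\cJ_W)$. Then
\[
H^0(h_W,\cK)=\cO(\tube W),\qquad H^q(h_W,\cK)=0\quad(q>0).
\]
Here a function $f$ corresponds to the section whose value at $\phi\colon E\to W$ is $\phi_K^*f$.
\end{lemm}
\begin{proof}
Let $f_1,\dots,f_l$ generate $\cJ_W$. Let $R_n$ be the quotient of $R\{v_1,\dots,v_l\}/(\pi v_i-f_i^n)_i$ by its $p$-power torsion. With the pull-backs of $M_W$ and $U_W$, the formal scheme $W_n:=\Spf R_n$ is an enlargement. A morphism $E\to W$ from an enlargement factors through $W_n$ if and only if all $f_i^n$ map into $\pi\cO_E$, which is the case for large $n$. The factorization is unique because $E$ is flat. Thus $h_W$ is the increasing union of the $h_{W_n}$, and we have exact sequences
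\[
0\to{\varprojlim}^1H^{q-1}(h_{W_n},\cK)\to H^q(h_W,\cK)\to\varprojlim H^q(h_{W_n},\cK)\to0.
\]
The group $H^q(h_{W_n},\cK)$ is the Zariski cohomology $H^q(W_n,\cO)\otimes\bQ$. It is $\cO(W_{n,K})$ for $q=0$ and zero for $q>0$. The $W_{n,K}$ are the Weierstrass domains $\{|f_i|^n\le|\pi|\ (1\le i\le l)\}$ of $W_K$, and they exhibit $\tube W$ as a quasi-Stein space. Hence $\varprojlim\cO(W_{n,K})=\cO(\tube W)$ and $\varprojlim^1\cO(W_{n,K})=H^1(\tube W,\cO)=0$.
\end{proof}

\section{Log de Rham complexes of open polydiscs}
In this section we make the only calculation needed for (\ref{main}).

Let $Q$ be a quasi-Stein space over $K$, not necessarily reduced, and let $t=(t_1,\dots,t_r)\in\cO(Q)^r$. Set
\[
Q(t):=\{|z_i-t_i|<1\ (1\le i\le r)\}\subset Q\times\bA^{r,{\rm an}}_K,\qquad
Q_I:=\{|t_i|<1\ (i\in I)\}\subset Q.
\]
Let $s_I\colon Q_I\to Q(t)$ be the closed immersion given by $z_i=0$ for $i\in I$ and $z_i=t_i$ for $i\notin I$. The spaces $Q(t)$ and $Q_I$ are quasi-Stein. Set $\theta_i:=z_i\,\partial/\partial z_i$ and $\omega_i:=d\log z_i$, and consider the complex
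\begin{equation*}
C(Q,t):=\bigoplus_I\cO(Q(t))\,\omega_I,\qquad d(f\omega_I)=\sum_i\theta_i(f)\,\omega_i\wedge\omega_I.\tag{3.0.1}
\end{equation*}

\begin{lemm}\label{disc}
$(1)$ The map $f\omega_I\mapsto s_I^*f$ is a quasi-isomorphism
\[
\rho\colon C(Q,t)\longrightarrow\bigoplus_I\cO(Q_I)[-|I|],
\]
where the target has zero differential.

$(2)$ If $\sum_{|I|=k}f_I\omega_I$ is closed, then the restriction of $f_I$ to $\{z_i=0\ (i\in I)\}$ is the pull-back of the function $s_I^*f_I$ on $Q_I$.
\end{lemm}
\begin{proof}
(1): Since $s_I^*\theta_i=0$ for $i\in I$, the map $\rho$ is a morphism of complexes. The case $r=0$ is trivial.

Let $r=1$. The functions on $Q(t)$ are the series $\sum a_\nu(z-t)^\nu$ with $a_\nu\in\cO(Q)$ such that $\|a_\nu\|\lambda^\nu\to0$ on every affinoid of $Q$ for every $0<\lambda<1$. Because $|1/(\nu+1)|$ grows at most polynomially, such a series can be integrated termwise. So $\partial/\partial z$ is surjective with kernel $\cO(Q)$. Multiplication by $z$ is injective on the structure sheaf of $Q\times\bA^{1,{\rm an}}_K$, and its cokernel is the structure sheaf of $\{z=0\}$. Restricting to $Q(t)$ and using Theorem B, we get an exact sequence
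\[
0\to\cO(Q(t))\xrightarrow{\ z\ }\cO(Q(t))\xrightarrow{s_{\{1\}}^*}\cO(Q_{\{1\}})\to0.
\]
Therefore $\theta=z\circ\partial/\partial z$ has kernel $\cO(Q)$ and cokernel $\cO(Q_{\{1\}})$, as required.

Let $r>1$ and $t':=(t_1,\dots,t_{r-1})$. The case of one variable over the base $Q(t')$ gives a quasi-isomorphism
\[
[\cO(Q(t))\xrightarrow{\theta_r}\cO(Q(t))]\longrightarrow[\cO(Q(t'))\xrightarrow{0}\cO(Q_{\{r\}}(t'))]
\]
which commutes with $\theta_1,\dots,\theta_{r-1}$. Taking the Koszul complexes of these operators, we obtain a quasi-isomorphism $C(Q,t)\to C(Q,t')\oplus(C(Q_{\{r\}},t')\wedge\omega_r)$. Its composite with the maps $\rho$ of the two summands is $\rho$, and we conclude by induction.

(2): For $j\notin I$, the coefficient of $\omega_{I\cup\{j\}}$ in the differential gives $\theta_jf_I\in\sum_{i\in I}z_i\cO(Q(t))$. Hence the restriction of $f_I$ to $\{z_i=0\ (i\in I)\}=Q_I((t_j)_{j\notin I})$ is killed by all $\theta_j$ with $j\notin I$. By (1) in degree $0$, it comes from $\cO(Q_I)$.
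\end{proof}

For $t={\bf 1}:=(1,\dots,1)$ the $z_i$ are invertible, and $Q_I$ is empty unless $I=\emptyset$. So the Poincar\'e lemma is a special case.

\begin{coro}\label{poin}
The complex $C(Q,{\bf 1})$, which is the usual de Rham complex of an open unit polydisc over $Q$, is a resolution of $\cO(Q)$.
\end{coro}

\section{Sheaves of liftings}
In this section we resolve $\cK$ and evaluate the resolution on $\eps^*h_T$. Let $Y$ be as in \S2 and let $x_1,\dots,x_r$ be any global sections of $M_Y$.

\begin{defi}
For an enlargement $E$ of $Y$, let $\Lambda(E)$ be the set of $m=(m_1,\dots,m_r)\in\Gamma(E,M_E)^r$ such that $m_i$ and $x_i$ have the same image in $M_{U_E}$ for all $i$. We call $\Lambda$ the {\it sheaf of liftings} of $(x_1,\dots,x_r)$. Let $j$ be the localization morphism of $(Y/S)_{\conv}$ at $\Lambda$ and set $\cB:=j_*j^*\cK$. Thus $\Gamma(F,\cB)=\Gamma(F\times\Lambda,\cK)$ for every sheaf of sets $F$.
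\end{defi}

Since $U_E\subset E$ is exact and $M_E$ is integral, the group $1+\cJ_E$ acts freely on $M_E$ with quotient $M_{U_E}$. So $\Lambda$ is a torsor under $(1+\cJ)^r$. Call $E$ {\it small} if it is affine and $\Lambda(E)\ne\emptyset$. The small open subschemes of any enlargement form a basis of its topology.

Let $E=\Spf A$ be small and choose $m\in\Lambda(E)$. On an enlargement $E'$ over $E$, the liftings are the $(w_im_i)_i$ with unique $w_i\in1+\cJ_{E'}$. This says that $h_E\times\Lambda=h_{W'}$, where $W':=\Spf A\{w_1^{\pm1},\dots,w_r^{\pm1}\}$ has the pull-back of $M_E$ and the ideal $(\cJ_E,w_1-1,\dots,w_r-1)$. By (\ref{tube}),
\begin{equation*}
\cB(E)=\cO(E_K({\bf 1})),\qquad H^q(h_E\times\Lambda,\cK)=0\quad(q>0).\tag{4.1.1}
\end{equation*}
Another choice of $m$ multiplies each $w_i$ by a unit of $A$, and this does not change $\theta_i=w_i\,\partial/\partial w_i$. The $\theta_i$ are compatible with pull-back in $E$, so they are commuting $\cK$-linear endomorphisms of $\cB$. Let $\cB^\bullet:=\bigoplus_I\cB\,\omega_I$ be the complex with the differential in (3.0.1).

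\begin{prop}\label{res}
$(1)$ $\cB^\bullet$ is a resolution of $\cK$.

$(2)$ $H^q(F,\cB)=H^q(F\times\Lambda,\cK)$ for every sheaf of sets $F$ and every $q$.
\end{prop}
\begin{proof}
For small $E$ we have $\cB^\bullet(E)=C(E_K,{\bf 1})$, so (1) follows from (\ref{poin}). By (4.1.1) we have $R^qj_*j^*\cK=0$ for $q>0$, so (2) follows from the Leray spectral sequence.
\end{proof}

\begin{prop}\label{key}
Let $Y=X_M$ and let $(x_1,\dots,x_r)$ be a system of equations of $D$ on $X$. Let $T=\Spf A$ be an affine enlargement of $X_N$, and let $t_i\in A$ lift the image of $x_i$ in $\cO(U_T)$. Then
\[
\Gamma(\eps^*h_T,\cB^\bullet)=C(T_K,t),\qquad H^q(\eps^*h_T,\cB)=0\quad(q>0).
\]
\end{prop}
\begin{proof}
Give $W:=\Spf A\{z_1,\dots,z_r\}$ the log structure associated to $M_T\oplus\bN^r$, $e_i\mapsto z_i$, and the ideal $(\cJ_T,z_1-t_1,\dots,z_r-t_r)$. Then $U_W$ has the same underlying scheme as $U_T$. Its log structure is the pull-back of $M$, because $M$ is associated to $N\oplus\bN^r$, $e_i\mapsto x_i$. So $W$ is a prewidening of $X_M$, and $\tube W=T_K(t)$.

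Let $E$ be an enlargement of $X_M$. An $S$-morphism of log formal schemes $E\to W$ is a pair of an $S$-morphism $\phi\colon E\to T$ and an element $m\in\Gamma(E,M_E)^r$. It is a morphism of prewidenings if and only if $\phi$ is an $\eps$-morphism and $m\in\Lambda(E)$. Indeed, these conditions are clearly necessary. If they hold, then $\alpha(m_i)\equiv\phi^*t_i$ modulo $\cJ_E$, so $U_E$ maps into $U_W$. This map lies over $X_M$, since $N$ and the $x_i$ generate $M$. Hence
\begin{equation*}
\eps^*h_T\times\Lambda=h_W.\tag{4.3.1}
\end{equation*}
By (\ref{res}) (2) and (\ref{tube}), we get the vanishing and the equality $\Gamma(\eps^*h_T,\cB)=\cO(T_K(t))$.

It remains to identify the differentials. Let $E$ be small and let $(\phi,m)$ be as above. The image of $f\in\cO(T_K(t))$ in $\cB(E)=\cO(E_K({\bf 1}))$ is
\[
(\phi_K^*f)(\alpha(m_1)w_1,\dots,\alpha(m_r)w_r).
\]
By the chain rule, $w_i\,\partial/\partial w_i$ takes it to the image of $z_i\,\partial f/\partial z_i$.
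\end{proof}

\section{$p$-adic purity}
In this section we put the preceding results together.

\begin{proof}[Proof of $(\ref{main})$]
Both sides of (1.1.1) commute with restriction to open subschemes of $X$. So it suffices to construct the isomorphism when $D$ has a system of equations $x=(x_1,\dots,x_r)$, and to show that it does not depend on $x$.

{\it Construction.} Let $T$ and $t$ be as in (\ref{key}) and set $Q:=T_K$. By (\ref{res}) (1), (\ref{key}) and (\ref{disc}) (1),
\begin{equation*}
H^k(\eps^*h_T,\cK)=H^k(C(Q,t))\iso\bigoplus_{|I|=k}\cO(Q_I)\otimes e_I,\qquad
\sum f_I\omega_I\longmapsto\sum s_I^*f_I\otimes e_I.\tag{5.0.1}
\end{equation*}
Let $a_I\colon D_I\to X_N$ be the closed immersion. Let $T_I$ be $T$ with the ideal generated by $\cJ_T$ and the $t_i$ $(i\in I)$. This is a prewidening of $D_I$ with tube $Q_I$, and $a_I^*h_T=h_{T_I}$ by definition. Hence (\ref{tube}) gives
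\begin{equation*}
(a_{I*}\cK)(T)=\cO(Q_I),\qquad R^qa_{I*}\cK=0\quad(q>0).\tag{5.0.2}
\end{equation*}
So the target of (5.0.1) is $a^{(k)}_*(\cK\otimes\varpi^{(k)})(T)$.

The prewidenings $W$ and $T_I$ do not depend on the lifts $t_i$. By (\ref{disc}) (2), neither does the map (5.0.1). This map is $\cK(T)$-linear. It is functorial in $T$, because lifts can be pulled back. Sheafifying, we obtain an isomorphism $\Res_x$ as in (1.1.1).

{\it Independence of $x$.} Let $y\in X$. The members of a system of equations which vanish at $y$ form the basis of the free monoid $M_y/N_y$. They are therefore determined near $y$ up to order and units, and they form a system of equations near $y$. So it suffices to compare $x$ with a system $x'=(x'_1,\dots,x'_{r'})$ such that $x'_i=v_ix_{\sigma(i)}$, where the $v_i$ are units, $\sigma$ is injective, and $x_l$ is a unit for $l\notin{\rm Im}\,\sigma$. We mark the objects attached to $x'$ by primes.

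Set $F:=\eps^*h_T$. Lift each $v_i$ to a unit $\tilde v_i$ on $T$, and take $t'_i:=\tilde v_it_{\sigma(i)}$. The formula $\gamma(m)_i:=\tilde v_im_{\sigma(i)}$ defines a morphism $\gamma\colon F\times\Lambda\to F\times\Lambda'$ over $F$, and hence a morphism $\cB'|_F\to\cB|_F$. On a small $E$ over $F$, with the base points $m$ and $\gamma(m)$, this is the substitution $w'_i=w_{\sigma(i)}$. Together with $\omega'_i\mapsto\omega_{\sigma(i)}$, it is thus a morphism of resolutions of $\cK|_F$. Consequently it induces the identity of $H^k(F,\cK)$.

On sections over $F$, this morphism is the substitution $z'_i=\tilde v_iz_{\sigma(i)}$, and $\gamma\circ s_{\sigma(I)}=s'_I$. So under (5.0.1) it becomes the map given by $Q'_I=Q_{\sigma(I)}$ and $e'_i\mapsto e_{\sigma(i)}$; the remaining $Q_I$ are empty. This is the identification by which $D^{(k)}$ and $\varpi^{(k)}$ are glued. Hence $\Res_x=\Res_{x'}$.
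\end{proof}

Let $f_Y\colon(Y/S)_{\conv}\to S_{\zar}$ be the projection. By (\ref{main}) and (5.0.2), the Leray spectral sequence of $\eps$ takes the following form.

\begin{coro}[{\bf Weight spectral sequence}]
There is a spectral sequence
\[
E_2^{q,k}=R^qf_{D^{(k)}*}(\cK\otimes\varpi^{(k)})\Longrightarrow R^{q+k}f_{X_M*}\cK.
\]
\end{coro}

\begin{rema}
(1) The construction of $\Res_x$ does not use smoothness. It works for any fine log scheme $(X,N)$ of finite type over $S_1$ and any functions $x_1,\dots,x_r$, if $M$ is the log structure associated to $N\oplus\bN^r$, $e_i\mapsto x_i$.

(2) The injectivity of $z$ in (\ref{disc}) has no crystalline analogue: in the PD-polynomial ring over $\bZ/p^n$ one has $z\cdot z^{[p^n-1]}=0$.
\end{rema}

\section{Comparison theorems}
In this section we prove (\ref{comp1}) and (\ref{comp2}). Embeddings and simplicial schemes enter here because the definitions in \cite[\S8, (11.8)]{NS2} involve them.

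Let $\eta\colon X_\bullet\to X$ be the \v Cech diagram of a finite open covering. Take a simplicial immersion of $(X_\bullet,M)$ into log smooth $p$-adic formal schemes over $S$, and let $\cP_\bullet$ be its exactification \cite[Proposition 2.10]{S2}. When we work in one simplicial degree, we drop the index. Thus $\cP$ is a noetherian fine log formal scheme, formally log smooth over $S$, and $X_M$ is the exact closed subscheme defined by an ideal of definition $\cJ$.

Let $\cP_N$ be the same formal scheme with the inverse image of $N$ in $M_{\cP}$ as log structure. Let $\Omega^\bullet$ be the log de Rham complex of $\cP/S$. For $0\le k\le i$, let $P_k\Omega^i$ be the image of $\Omega^k\otimes\Omega^{i-k}_{\cP_N/S}$. It is $0$ for $k<0$ and $\Omega^i$ for $k>i$.

Let $h_{\cP}\in(X_M/S)_{\conv}$ be the sheaf of $S$-morphisms $E\to\cP$ extending $U_E\to X_M$, and let $j$ be the localization morphism at $h_{\cP}$. By pull-back and $\otimes\bQ$, a coherent $\cO_{\cP}$-module $\cF$ gives a sheaf $\cF_K$ over $h_{\cP}$. Its linearization is $L\cF:=\eps_*j_*\cF_K$. (In \cite{NS2} one localizes $(X_N/S)_{\conv}$ at $h_{\cP_N}$ instead. This gives the same functor. Indeed the morphisms to $\cP$ and $\cP_N$ are strict, so both localized sites consist of the enlargements of the scheme $X$ with a morphism to the underlying formal scheme of $\cP$.) Differentiation in the direction of $\cP$ makes $j_*\Omega^\bullet_K$ a complex.

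If $\pi\cO_S$ has a PD-structure, let $\mathfrak D$ be the $p$-adically completed PD-envelope of $X$ in $\cP$ compatible with it. Letting the simplicial degree vary, one defines
\begin{align*}
(C_{\conv},P)&:=R\eta_{\conv*}(L\Omega^\bullet,\{LP_k\Omega^\bullet\}_k),\\
(C_{\zar},P)&:=R\eta_{\zar*}(\cO_{\mathfrak D}\otimes\Omega^\bullet,\{\cO_{\mathfrak D}\otimes P_k\Omega^\bullet\}_k).
\end{align*}

We use the following local coordinates. Take $x_1,\dots,x_d$ as in \S1 with $x_{s+1},\dots,x_d$ invertible (replace $x_i$ by $1+x_i$ if necessary), and lift them to sections $\xi_i$ of $M_{\cP}$. The sequence $\cJ/\cJ^2\to\Omega^1|_X\to\Omega^1_{X_M/S_1}\to0$ is exact. So there are $y_1,\dots,y_c\in\cJ$ such that, with $\xi_{d+i}:=1+y_i$ and $n:=d+c$, the forms $d\log\xi_1,\dots,d\log\xi_n$ are a basis of $\Omega^1$. Set $x_i:=1$ for $i>d$.

A morphism between formally log smooth objects which induces an isomorphism on log differentials is formally log \'etale \cite[(3.9), (3.12)]{K1}. This applies to $\xi\colon\cP\to\widehat{\bA}^n_S$, where the target has the log structure given by its coordinates. The unique lifting property has two consequences.

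\smallskip
(a) $h_{\cP}$ is the sheaf of liftings of $(x_1,\dots,x_n)$, and $j_*\Omega^\bullet_K$ is the corresponding complex $\cB^\bullet$, with $\omega_i=d\log\xi_i$.

(b) $\cO_{\cP}=\cO_{\cX}[[y_1,\dots,y_c]]$, where $\cX$ is the lift of $X_M$ which is strict and \'etale over $\widehat{\bA}^d_S$. Indeed, both sides define thickenings of $X_M$ which are formally log \'etale over $\widehat{\bA}^n_S$.

\smallskip\noindent
By (b), $P_k\Omega^\bullet$ consists of the forms with at most $k$ log poles along $\xi_1\cdots\xi_r=0$. As a module, it comes by flat base change from a submodule of $\bigoplus_I\bZ[\xi_1,\dots,\xi_r]\,\omega_I$.

\begin{lemm}\label{lin}
The complex $L\Omega^\bullet$ represents $R\eps_*\cK$, the $LP_k\Omega^\bullet$ are subcomplexes of it, and the identity $(L\Omega^\bullet,\tau)\to(L\Omega^\bullet,P)$ is a filtered quasi-isomorphism.
\end{lemm}
\begin{proof}
The question is local. Let $T$ be an affine enlargement of $X_N$ on which the sections $x_i$ $(i>r)$ of $N$ have liftings $\mu_i\in M_T$. In the proof of (\ref{key}), adjoin to $W$ invertible variables $z_i$ $(r<i\le n)$, with $t_i:=1$ and with $z_i\mu_i$ as the universal lifting of $x_i$. By (a), that proof gives $\eps^*h_T\times h_{\cP}=h_W$, the $\eps_*$-acyclicity of $\cB$, and
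\[
L\Omega^\bullet(T)=C(Q,t),\qquad Q:=T_K,\quad t:=(t_1,\dots,t_r,1,\dots,1).
\]
With (\ref{res}) (1) this proves the first assertion.

The proof of (\ref{tube}) applies unchanged to the pull-back of a coherent $\cO_W$-module. Hence, for $\cF=P_k\Omega^i$,
\begin{equation*}
R(\eps j)_*\cF_K=L\cF,\tag{6.1.1}
\end{equation*}
and $L\cF(T)$ is the module of sections of the pull-back of $\cF$ to $Q(t)$. Since $Q(t)$ is flat over $\bZ[z_1,\dots,z_r]$, this pull-back is the subsheaf of the forms with at most $k$ log poles. This proves the second assertion.

The Poincar\'e residue \cite[(3.1.5)]{De} identifies the $k$-th graded piece of these subsheaves with the direct sum of the complexes $\Omega^\bullet_{\{z_i=0\,(i\in I)\}/Q_I}[-k]$ for $I\subset\{1,\dots,r\}$, $|I|=k$. (This is an identity over the polynomial ring, and it persists under flat base change.) By Theorem B the same holds for sections over $Q(t)$. Each $\{z_i=0\ (i\in I)\}$ is an open unit polydisc over $Q_I$. So by (\ref{poin}), ${\rm gr}^P_kL\Omega^\bullet$ has cohomology only in degree $k$. Thus $LP_k\Omega^\bullet$ has no cohomology in degrees $>k$. Since it equals $L\Omega^\bullet$ in degrees $\le k$, the inclusion $\tau_{\le k}L\Omega^\bullet\subset LP_k\Omega^\bullet$ is a quasi-isomorphism.
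\end{proof}

\begin{proof}[Proof of $(\ref{comp1})$]
The morphisms in (\ref{lin}) do not involve coordinates, so they give an isomorphism $\eta^{-1}(R\eps_*\cK,\tau)\simeq(L\Omega^\bullet,P)$ on $X_\bullet$. Apply $R\eta_{\conv*}$, and use $R\eta_{\conv*}\eta^{-1}={\rm id}$ (cohomological descent for an open covering). The resulting isomorphism is natural in $(X_\bullet,\cP_\bullet)$. Any two choices are dominated by their product, so it is canonical.
\end{proof}

\begin{proof}[Proof of $(\ref{comp2})$]
(cf.~\cite[Proposition 1.9]{Ber}.) Work first in one simplicial degree, over an affine open subscheme with coordinates as above. By (b), $h_{\cP}$ is the sheaf defined by the prewidening $\Spf\cO(\cX)\{y\}$ with the ideal $(\pi,y)$. Its tube is $\cX_K\times\{|y|<1\}$. By (6.1.1) and (\ref{tube}) with coherent coefficients, the $LP_k\Omega^i$ are $u_*$-acyclic, and the sections of $u_*L\Omega^\bullet$ are the series
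\[
\sum_{\nu,I}a_{\nu,I}\,y^\nu dy_I\qquad(a_{\nu,I}\in\Gamma(\cX,\Omega^\bullet_{\cX/S})\otimes\bQ)
\]
which converge for $|y|<1$. The sections of $\cO_{\mathfrak D}\otimes\Omega^\bullet\otimes\bQ$ are the series of the same form with $\nu!\,a_{\nu,I}\to0$. In both complexes, $P_k$ is defined by the condition $a_{\nu,I}\in P_k$.

Since the $p$-adic absolute value of $\nu!$ decreases exponentially, the first complex is contained in the second. This inclusion is the unique continuous extension of the natural map on the dense subcomplex $\Omega^\bullet\otimes\bQ$. So it is independent of the coordinates and natural in $\cP$. Termwise integration in each $y_i$ preserves both complexes and their filtrations. Hence the inclusion of $(\Omega^\bullet_{\cX/S}\otimes\bQ,P)$ in either of them is a filtered homotopy equivalence. We obtain
\[
Ru_*(L\Omega^\bullet,P)\iso(\cO_{\mathfrak D}\otimes\Omega^\bullet,P)\otimes\bQ
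\]
on $X_\bullet$. Now apply $R\eta_{\zar*}$, which commutes with $\otimes\bQ$ because the covering is finite and $X$ is noetherian. The isomorphism is canonical for the same reason as in (\ref{comp1}).
\end{proof}

\begin{rema}
The isomorphism of \cite[(8.8)]{NS2} is induced by the Poincar\'e residue on $L\Omega^\bullet$. Forgetting the liftings of $x_{r+1},\dots,x_n$ gives a morphism from the resolution used in \S5 to $j_*\Omega^\bullet_K$. Over $\eps^*h_T$ it is the inclusion of $C(Q,(t_1,\dots,t_r))$ in $C(Q,(t_1,\dots,t_r,1,\dots,1))$. By (\ref{disc}) (2), the Poincar\'e residue of a closed $k$-form is its image under (5.0.1). Hence the two isomorphisms coincide.
\end{rema}

\end{document}
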